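\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[vmargin=1.5in,hmargin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title{Quasiperiodicity and blowup in a nonconservative nonlinear Schr\"odinger equation without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of Jaquette's theorems on the equation $iu_t=\triangle u+u^p$, $x\in\T^d$, with data supported on non-negative Fourier modes.
The hardest of them says that the quadratic equation with data $Ae^{i\omega x}$ has a periodic solution whenever $|A|\le 3\omega^2$, and its original proof is computer assisted.
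We deduce it from an explicit majorant, built from the Cole--Hopf transform, and a sum of five fractions.
We also lower the amplitude known to force $L^2$ blowup from $6\omega^2$ to $5\omega^2$.
\end{abstract}

\bigskip
\centerline{{\bf AMS subject classifications}}
\medskip
\centerline{35B10, 35B44, 35C10, 35Q55}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:NLS}
iu_t=\triangle u+u^p,\qquad u(0)=u_0,\qquad x\in\T^d=\prod_{i=1}^d \R/\tfrac{2\pi}{\omega_i}\Z,
\end{equation}
where $p\ge2$ is an integer and $\omega_1,\dots,\omega_d>0$.
This equation has an open set of orbits homoclinic to zero, and consequently no nonconstant analytic conserved quantity \cite{JLT}.
Its long time behavior must therefore be studied by other means.
Global solutions have been constructed by perturbing spatially constant ones \cite{JLT,HK}, and blowup from real data has been investigated numerically in \cite{Jaq24}.

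More can be said when the Fourier spectrum is one-sided, since high modes then have no influence on low ones.
For a very general class of equations this yields global solutions whose Fourier transforms are distributions of arbitrary growth \cite{NW}.
That theory leaves aside whether the solution remains a function.
For \eqref{eq:NLS} this question was taken up by Jaquette \cite{Jaq}, who solved for the Fourier modes by quadrature and exhibited both (quasi)periodic orbits and blowup.
Our purpose is to prove the three theorems of the introduction of \cite{Jaq}, at full strength, by arguments that can be checked by hand.

Let $\N=\{0,1,2,\dots\}$.
For $n,j\in\Z^d$ we write $|n|=\sum|n_i|$, $\omega nx=\sum\omega_in_ix_i$, $\omega^2j=\sum\omega_i^2j_i$ and $n^2=(n_1^2,\dots,n_d^2)$.
Inequalities between vectors are componentwise, $\one=(1,\dots,1)$, and $\|\omega\|^2=\sum\omega_i^2$.

\begin{definition}
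For $s\ge0$, let $A_s(\T^d)$ be the Banach algebra of functions $u=\sum_{n\in\Z^d}\hat u(n)e^{i\omega nx}$ with
\[
\|u\|=\sum_{n\in\Z^d}(1+|n|)^s|\hat u(n)|<\infty .
\]
Let $A_s^+(\T^d)$ be the closed subalgebra on which $\hat u(n)=0$ for all $n\notin\N^d$.
\end{definition}

The linear flow is a strongly continuous group of isometries of both algebras.
Hence the contraction principle, applied to Duhamel's formula, gives for $u_0\in A_s^+$ a unique maximal solution $u\in C^0(J,A_s^+)$, where $J=(-T_{min},T_{max})$, and $\|u(t)\|$ is unbounded near any finite endpoint of $J$.
We write
\[
u(t,x)=\sum_{n\in\N^d}a_n(t)e^{i\omega nx},\qquad \phi_n=a_n(0).
\]

\begin{theorem}[{\cite[Theorem 1.2]{Jaq}}]\label{thm:Quadrature}
For all $s\ge0$ and $u_0\in A_s^+(\T^d)$, every coefficient $a_n$ is given on $J$ by finitely many explicit quadratures.
\end{theorem}

\begin{example}[{cf.\ \cite[Example 1.4]{Jaq}}]\label{eg:Modes}
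For $(p,d)=(2,1)$, $\omega=1$ and $u_0=e^{ix}$ one finds
\[
a_1=e^{it},\qquad a_2=\tfrac12e^{2it}-\tfrac12e^{4it},\qquad a_3=\tfrac16e^{3it}-\tfrac14e^{5it}+\tfrac1{12}e^{9it}.
\]
In general $a_n=\sum_{n\le j\le n^2}c_{n,j}e^{ijt}$, and the data $Ae^{ix}$ produce the modes $A^na_n$.
\end{example}

Every mode in this example is periodic, so the fate of the solution depends only on whether their sum converges.
Numerically the transition takes place near $|A|=3.37$ \cite{Jaq}.
The following result is \cite[Theorem 1.5]{Jaq}, with the constant $6$ in part (b) improved to $5$.

\begin{theorem}\label{thm:Mono}
Let $(p,d)=(2,1)$ and $u_0(x)=Ae^{i\omega x}$, where $A\in\C$ and $\omega>0$.
\begin{enumerate}[(a)]
\item For $|A|\le3\omega^2$ the solution belongs to $C^0(\R,A_0^+(\T^1))$ and has period $2\pi/\omega^2$.
\item For $|A|\ge5\omega^2$ we have $T_{max}\le2\pi/\omega^2$ and $\limsup_{t\uparrow T_{max}}\|u(t)\|_{L^2}=\infty$.
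\end{enumerate}
\end{theorem}

The last theorem concerns general data of moderate size.
We call $u$ (quasi)periodic with frequencies $\omega_i^2/2\pi$ if $u(t)=F(\omega_1^2t,\dots,\omega_d^2t)$ for a continuous $F:(\R/2\pi\Z)^d\to A_s^+$.

\begin{theorem}[{\cite[Theorem 1.6]{Jaq}}]\label{thm:Quasi}
Set $r=\big(\frac12(p-1)\|\omega\|^2\big)^{1/(p-1)}$.
Suppose that $u_0\in A_s^+(\T^d)$ has $\phi_n=0$ unless $n\ge\one$, and that $\|u_0\|\le\frac{p-1}{p}\,r$.
Then $u$ is global and (quasi)periodic with frequencies $\omega_i^2/2\pi$, and $\|u(t)\|\le r$ for every $t\in\R$.
\end{theorem}

The real difficulty lies in Theorem \ref{thm:Mono} (a), for which Theorem \ref{thm:Quasi} reaches only $|A|\le\omega^2/4$.
The proof in \cite{Jaq}, the only one we know of, encloses all the $c_{n,j}$ with $n\le110$ by interval arithmetic, which takes about an hour of machine time.
It then controls the remaining modes with a Newton--Kantorovich theorem.

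Our proof needs no table of coefficients.
For $j<n^2$, the number $c_{n,j}$ is a sum of products of earlier coefficients divided by the positive number $n^2-j$.
The only subtraction in the recursion occurs in the top coefficient $c_{n,n^2}$, which enforces the initial condition, and we treat it separately.
Following the equation in imaginary time shows that $|c_{n,n^2}|\le18\cdot6^{-n}$ for $n\ge2$.
From the top coefficients we then form a solution $\psi$ of the linear heat equation, and show that the entire solution is majorized, term by term, by
\[
\frac92\,\frac{\psi''}{1-\psi}+6\,\Big(\frac{\psi'}{1-\psi}\Big)^2 .
\]
Convergence is thereby reduced to the single inequality $\psi<1$.

The ingredients of this majorant are classical.
The quotient $\psi'/(1-\psi)$ is the transform by which Hopf and Cole linearized Burgers' equation \cite{Hopf,Cole}, and it was applied to a quadratic derivative Schr\"odinger equation on the circle in \cite{CGKO}.
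The majorant has the shape of a truncated Painlev\'e expansion \cite{WTC}.
Here the transform linearizes nothing, and we use it only to obtain a supersolution for Cauchy's method of majorants.

The other proofs stay closer to \cite{Jaq}.
That of Theorem \ref{thm:Quadrature} is Jaquette's, and is included for completeness.
The recursion for $c_{n,j}$, and the idea of detecting blowup through $c_{n,n}$, are also his.
In Theorem \ref{thm:Quasi} we replace the Schauder theorem by an induction on partial sums.
In Theorem \ref{thm:Mono} (b) we replace the $L^2$ well-posedness theory of \cite{KPV} by one integration by parts in time, the normal form device of \cite{Shatah,BIT}.
No result of \cite{Jaq} is assumed.

Section \ref{sec:General} derives the recursion and proves Theorems \ref{thm:Quadrature} and \ref{thm:Quasi}.
Section \ref{sec:Mono} proves Theorem \ref{thm:Mono}, first part (b) and then part (a).

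\section{Quadrature and Quasiperiodicity}\label{sec:General}

Powers of sequences will always be Cauchy products, so that each entry of a power is a finite sum.
A function $u\in C^0(J,A_s^+)$ solves \eqref{eq:NLS} exactly when its coefficients satisfy
\begin{equation}\label{eq:Modes}
\dot a_n=i\omega^2n^2a_n-i(a^p)_n,\qquad a_n(0)=\phi_n,\qquad n\in\N^d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Quadrature}]
The equation $\dot a_0=-ia_0^p$ gives $a_0=\phi_0\mu$, where
\[
\mu(t)=\big(1+i(p-1)\phi_0^{p-1}t\big)^{-1/(p-1)},\qquad\mu(0)=1 .
\]
For $n\ne0$ we have $(a^p)_n=pa_0^{p-1}a_n+R_n$, where $R_n$ is a polynomial in the $a_m$ with $|m|<|n|$.
Thus \eqref{eq:Modes} is linear in $a_n$.
Since $\dot\mu=-ia_0^{p-1}\mu$, its homogeneous part is solved by $E_n(t)=e^{i\omega^2n^2t}\mu(t)^p$, and therefore
\[
a_n(t)=E_n(t)\Big(\phi_n-i\int_0^t\frac{R_n(\tau)}{E_n(\tau)}\,d\tau\Big).
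\]
The theorem follows by induction on $|n|$.
\end{proof}

The proof also shows that the system \eqref{eq:Modes} has only one solution, with no summability assumed.
For data on strictly positive modes we can write that solution down.

\begin{lemma}\label{lem:Recursion}
Suppose $\phi_n=0$ unless $n\ge\one$.
There are numbers $c_{n,j}$, vanishing unless $\one\le n\le j\le n^2$, such that for all $n,j\in\N^d$
\begin{equation}\label{eq:Recursion}
\omega^2(n^2-j)\,c_{n,j}=(c^p)_{n,j},\qquad\sum_jc_{n,j}=\phi_n,
\end{equation}
and
\begin{equation}\label{eq:Divisor}
|c_{n,j}|\le\frac{|(c^p)_{n,j}|}{p(p-1)\|\omega\|^2}\qquad\text{if }j\ne n^2 .
\end{equation}
On $J$ we have $a_n(t)=\sum_jc_{n,j}e^{i\omega^2jt}$.
If $\sum_{n,j}(1+|n|)^s|c_{n,j}|$ is finite, then $u$ is global and (quasi)periodic with frequencies $\omega_i^2/2\pi$, and this sum bounds $\|u(t)\|$.
\end{lemma}

\begin{proof}
We define $c_{n,j}$ for $n\ge\one$ by induction on $|n|$.
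A nonzero term of $(c^p)_{n,j}$ is a product of $p$ coefficients whose indices satisfy $\one\le n^{(\alpha)}\le j^{(\alpha)}\le(n^{(\alpha)})^2$ and add up to $(n,j)$.
These coefficients are already defined, because $|n^{(\alpha)}|<|n|$.
Moreover $j\ge n$, and in each component
\[
n_i^2-j_i\ \ge\ n_i^2-\sum_\alpha\big(n_i^{(\alpha)}\big)^2=\sum_{\alpha\ne\beta}n_i^{(\alpha)}n_i^{(\beta)}\ \ge\ p(p-1).
\]
So wherever $(c^p)_{n,j}\ne0$ we have $\omega^2(n^2-j)\ge p(p-1)\|\omega\|^2$, and we set $c_{n,j}=(c^p)_{n,j}/\big(\omega^2(n^2-j)\big)$.
For all other $j\ne n^2$ we set $c_{n,j}=0$.
Finally we choose $c_{n,n^2}$ to make $\sum_jc_{n,j}=\phi_n$.
This gives \eqref{eq:Recursion} and \eqref{eq:Divisor}.

By \eqref{eq:Recursion} the functions $\sum_jc_{n,j}e^{i\omega^2jt}$ solve \eqref{eq:Modes}, so they equal $a_n$ on $J$.
Under the summability hypothesis, the series $F(\theta)=\sum c_{n,j}e^{ij\cdot\theta}e^{i\omega nx}$ converges in $A_s^+$ uniformly in $\theta$.
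Then $F(\omega_1^2t,\dots,\omega_d^2t)$ is a global solution with the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Quasi}]
Let $b_n=\sum_j|c_{n,j}|$, and note that $p(p-1)\|\omega\|^2=2pr^{p-1}$.
From \eqref{eq:Recursion} and \eqref{eq:Divisor},
\[
b_n\le|\phi_n|+2\sum_{j\ne n^2}|c_{n,j}|\le|\phi_n|+\frac{(b^p)_n}{pr^{p-1}} .
\]
The weight $(1+|n|)^s$ is submultiplicative, and $(b^p)_n$ involves only the $b_m$ with $|m|<|n|$.
Hence the partial sums $S_N=\sum_{|n|\le N}(1+|n|)^sb_n$ satisfy
\[
S_0=0,\qquad S_N\le\frac{p-1}{p}\,r+\frac{S_{N-1}^p}{pr^{p-1}} .
\]
By induction $S_N\le r$ for every $N$, and Lemma \ref{lem:Recursion} applies.
\end{proof}

\section{The quadratic equation with monochromatic data}\label{sec:Mono}

From now on $(p,d)=(2,1)$ and $s=0$.
The substitution $u(t,x)=\omega^2\tilde u(\omega^2t,\omega x)$ replaces $(A,\omega)$ by $(A/\omega^2,1)$, so we may take $\omega=1$.
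We reserve $c_{n,j}$ for the coefficients belonging to $u_0=e^{ix}$.
They vanish unless $1\le n\le j\le n^2$, and
\begin{equation}\label{eq:Mono}
(n^2-j)\,c_{n,j}=(c^2)_{n,j},\qquad c_{1,1}=1,\qquad\sum_jc_{n,j}=0\quad(n\ge2).
\end{equation}
By homogeneity, the coefficients belonging to $Ae^{ix}$ are $A^nc_{n,j}$.
In sums over $k+l=n$, both $k$ and $l$ are positive.

We treat blowup first.
The next lemma shows that a solution can leave the Wiener algebra only by becoming unbounded in $L^2$.

\begin{lemma}\label{lem:L2}
Let $u_0\in A_0^+(\T^1)$ with $\phi_0=0$, and let $T\le T_{max}$ be finite.
If $\sum_n|a_n(t)|^2\le M^2$ on $[0,T)$, then $\|u(t)\|\le\|u_0\|+4M^2+2\pi TM^3$ on $[0,T)$.
\end{lemma}

\begin{proof}
We have $a_0=0$, and the functions $v_n=e^{-in^2t}a_n$ satisfy $\dot v_n=-i\sum_{k+l=n}e^{-2iklt}v_kv_l$.
Integrating by parts, and using the symmetry in $k$ and $l$,
\begin{equation}\label{eq:Parts}
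v_n(t)=\phi_n+\sum_{k+l=n}\bigg(\Big[e^{-2ikl\tau}\frac{v_kv_l}{2kl}\Big]_{\tau=0}^{\tau=t}-\int_0^te^{-2ikl\tau}\,\frac{v_k}{k}\,\frac{\dot v_l}{l}\,d\tau\bigg).
\end{equation}
Cauchy--Schwarz gives $\sum_k|v_k|/k\le2M$.
Hilbert's inequality \cite[Chapter IX]{HLP} states that $\sum_{k,m\ge1}x_kx_m/(k+m)\le\pi\sum_kx_k^2$ for $x_k\ge0$, and it gives $\sum_l|\dot v_l|/l\le\pi M^2$.
Now take absolute values in \eqref{eq:Parts} and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mono} (b)]
Taking $j=n$ in \eqref{eq:Mono} gives $n(n-1)c_{n,n}=\sum_{k+l=n}c_{k,k}c_{l,l}$.
Since $c_{1,1}=1$ and
\[
\sum_{k+l=n}(6k-1)(6l-1)=(n-1)(6n^2+1)\ge n(n-1)(6n-1),
\]
induction yields $c_{n,n}\ge(6n-1)5^{-n}$.
Let $|A|\ge5$.
If $T_{max}>2\pi$, then for every $n$
\[
6n-1\le|A^nc_{n,n}|=\Big|\frac1{2\pi}\int_0^{2\pi}a_n(t)e^{-int}\,dt\Big|\le\max_{0\le t\le2\pi}\|u(t)\|<\infty,
\]
which is absurd.
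So $T_{max}\le2\pi$, and $\|u(t)\|$ is unbounded on $[0,T_{max})$.
By Lemma \ref{lem:L2}, the continuous function $\|u(t)\|_{L^2}$ is unbounded there too.
\end{proof}

We turn to periodicity, beginning with the top coefficients.
Up to a factor $e^{-in^2t}$, the polynomial $g_n$ below is the $n$th mode at the imaginary time $t=i\log y$.

\begin{lemma}\label{lem:Top}
For $n\ge2$ we have $|c_{n,n^2}|\le18\cdot6^{-n}$.
\end{lemma}

\begin{proof}
Let $g_n(y)=\sum_jc_{n,j}\,y^{n^2-j}$, so that $g_n(0)=c_{n,n^2}$.
By \eqref{eq:Mono}, $g_1=1$, and for $n\ge2$
\[
\frac{dg_n}{dy}=\sum_{k+l=n}y^{2kl-1}g_kg_l,\qquad g_n(1)=0 .
\]
We claim that $|g_n|\le h^{n-1}$ on $[0,1]$, where $h(y)=(1-y^2)/2$.
This is true for $n=1$.
If it holds for all indices below $n$, then since $kl\ge n-1$,
\begin{equation}\label{eq:Top}
|g_n(y)|\le(n-1)\int_y^1\eta^{2n-3}h(\eta)^{n-2}\,d\eta\le(n-1)\int_y^1\eta\,h(\eta)^{n-2}\,d\eta=h(y)^{n-1},
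\end{equation}
which proves the claim.
Now put $y=0$ in the first inequality of \eqref{eq:Top} and substitute $\rho=\eta^2$:
\[
|c_{n,n^2}|\le\frac{n-1}{2^{n-1}}\int_0^1\rho^{n-2}(1-\rho)^{n-2}\,d\rho=\frac{(n-1)!\,(n-2)!}{2^{n-1}(2n-3)!}=:B_n .
\]
Finally, $B_2=\frac12$ and $B_{n+1}/B_n=\frac{n}{4(2n-1)}\le\frac16$.
\end{proof}

To pass from the top coefficients to all the others we use formal power series $F=\sum F_{n,j}z^nq^j$.
Write $F\succeq0$ if every coefficient of $F$ is non-negative, and set
\[
F'=z\,\partial_zF,\qquad LF=F''-q\,\partial_qF .
\]
The heat operator $L$ multiplies $F_{n,j}$ by $n^2-j$, and it obeys the product rule
\begin{equation}\label{eq:Product}
L(FG)=F\,LG+G\,LF+2F'G' .
\end{equation}

\begin{proposition}\label{prop:Majorant}
Suppose $C=\sum_{n\ge1}\sum_{j\le n^2}C_{n,j}z^nq^j$ satisfies $LC=C^2$.
Define
\[
\psi=\sum_{n\ge1}\psi_nz^nq^{n^2},\qquad\psi_n=\frac29\,\frac{|C_{n,n^2}|}{n^2},\qquad U=\frac92\,\frac{\psi''}{1-\psi}+6\,\Big(\frac{\psi'}{1-\psi}\Big)^2 .
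\]
Then $|C_{n,j}|\le U_{n,j}$ for all $n$ and $j$.
\end{proposition}

\begin{proof}
For $k\ge1$ let $w_k=\psi^{(k)}/(1-\psi)$.
Then $w_k\succeq0$, $w_k'=w_{k+1}+w_1w_k$ and $U=\frac92w_2+6w_1^2$.
The operator $L$ annihilates $1-\psi$ and each $\psi^{(k)}$.
Applying it to $(1-\psi)w_k=\psi^{(k)}$ and using \eqref{eq:Product}, we obtain $Lw_k=2w_1w_k'$.
Therefore
\begin{align*}
Lw_2&=2w_1w_3+2w_1^2w_2,\\
L(w_1^2)&=4w_1^2w_1'+2(w_1')^2=2w_2^2+8w_1^2w_2+6w_1^4 .
\end{align*}
As $U^2=\frac{81}4w_2^2+54w_1^2w_2+36w_1^4$, it follows that
\begin{equation}\label{eq:Super}
LU-U^2=9\,(w_1w_3-w_2^2)+\tfrac34\,w_2^2+3\,w_1^2w_2 .
\end{equation}
The first term on the right has non-negative coefficients, like the other two, because
\[
w_1w_3-w_2^2=\frac{\psi'\psi'''-(\psi'')^2}{(1-\psi)^2}=\frac1{(1-\psi)^2}\sum_{k<l}kl(l-k)^2\,\psi_k\psi_l\,z^{k+l}q^{k^2+l^2}.
\]
Hence $LU-U^2\succeq0$.

We finish by induction on $n$.
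For $j>n^2$ we have $C_{n,j}=0\le U_{n,j}$.
For $j=n^2$ we have $U_{n,n^2}\ge\frac92n^2\psi_n=|C_{n,n^2}|$.
For $j<n^2$, the coefficient $(C^2)_{n,j}$ involves only first indices smaller than $n$, so
\[
(n^2-j)\,|C_{n,j}|=|(C^2)_{n,j}|\le(U^2)_{n,j}\le(LU)_{n,j}=(n^2-j)\,U_{n,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mono} (a)]
By Lemma \ref{lem:Recursion} it is enough to show that $\sum_{n,j}3^n|c_{n,j}|<\infty$.
By \eqref{eq:Mono}, Proposition \ref{prop:Majorant} applies to $C_{n,j}=3^nc_{n,j}$.
Here $C_{1,1}=3$, and Lemma \ref{lem:Top} gives $|C_{n,n^2}|\le18\cdot2^{-n}$ for $n\ge2$.
In particular $\psi'$ and $\psi''$ converge at $z=q=1$.
Bounding $1/n^2$ by $1/25$ for $n\ge5$, we also get
\begin{equation}\label{eq:Sum}
\frac92\,\psi(1,1)\le3+\sum_{n\ge2}\frac{18}{2^nn^2}\le3+\frac98+\frac14+\frac9{128}+\frac9{200}=4.4903125<\frac92 .
\end{equation}
Thus $\psi(1,1)<1$, and the geometric series for $1/(1-\psi)$ converges at $z=q=1$ as well.
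All coefficients being non-negative, we conclude that $\sum_{n,j}3^n|c_{n,j}|\le U(1,1)<\infty$.
\end{proof}

We close by explaining the constants in the majorant.
For $U=\alpha w_2+\beta w_1^2$ with $\alpha,\beta>0$, the computation leading to \eqref{eq:Super} gives
\[
LU-U^2=2\alpha(w_1w_3-w_2^2)+(2\alpha+2\beta-\alpha^2)w_2^2+(2\alpha+8\beta-2\alpha\beta)w_1^2w_2+\beta(6-\beta)w_1^4 ,
\]
and the condition for convergence becomes $\sum_n|A^nc_{n,n^2}|/n^2<\alpha$.
The largest $\alpha$ for which all four coefficients are non-negative is $1+\sqrt{13}\approx4.61$, attained at $\beta=6$.
The value $9/2$ is a convenient one below it.
Since \eqref{eq:Sum} is strict, part (a) persists slightly beyond $|A|=3\omega^2$.
On the other hand, the three modes in Example \ref{eg:Modes} already violate the condition at $|A|=3.2$, so locating the true threshold would require a further idea.

\end{document}
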